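# Simultaneous Feedback Vertex Set in Deterministic Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Lokshtanov, Mouawad and Saurabh solved α-Simultaneous Feedback Vertex Set in time $23^{\alpha k}n^{O(1)}$. For every fixed α we give a deterministic algorithm with running time $2^{O(k(\log\log k)^2/\sqrt{\log k})}n^{O(1)}$. It uses the tensor contraction theorem from the recent refutation of the Exponential Time Hypothesis. The bound is new even for ordinary Feedback Vertex Set. Independently of that theorem, we prove a sparsification theorem for the problem and give a randomized algorithm with running time $(2^\alpha+O(\alpha))^k n^{O(1)}$.

## 1. Introduction

An instance of **α-SimFVS** consists of multigraphs $G_1,\dots,G_\alpha$ (the *colours*) on a common vertex set $V$, a set $D\subseteq V$ of deletable vertices, and a budget $k$. A *solution* is a set $S\subseteq D$ with $|S|\le k$ such that every $G_i-S$ is a forest. The problem of [1] is the case $D=V$. We write $n$ for the input size.

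### Previous results

Agrawal, Lokshtanov, Mouawad and Saurabh [1] obtained running time $23^{\alpha k}n^{O(1)}$, and $81^kn^{O(1)}$ for $\alpha=2$. Ye [17] also studied two colours. Saito and Tamura [15] recently extended fixed-parameter tractability to generalized forests. I know of no earlier $2^{o(k)}n^{O(1)}$ algorithm for any $\alpha\ge2$.

In October 2026, preprints of OpenAI [14] and Anthropic [8] gave subexponential algorithms for deciding and counting 3-SAT, refuting the Exponential Time Hypothesis (ETH). The closest results built on them are the following.

- Kundu, Panolan, Saurabh, Xue and Zehavi [13, Theorem 1.6] solve ordinary Feedback Vertex Set ($\alpha=1$) in randomized time
$$2^{O(k(\log\log k)^{3/19}/(\log k)^{1/38})}n^{O(1)},$$
assuming the counting bound for fixed-width SAT. They also announce a deterministic algorithm in a companion paper, which I have not seen.
- Wu and Wang [16] count the feedback vertex sets of one graph in deterministic time $2^{O(N(\log\log N)^2/\sqrt{\log N})}$, using Theorem T below. Here $N$ is the number of *vertices*.
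- Koana, Kumabe and Nederlof [12] give subexponential algorithms for Hamiltonicity and for Set Cover with bounded set size.

### New results

**Theorem 1.** For every fixed $\alpha\ge1$, α-SimFVS can be solved deterministically in time
$$2^{O(k(\log\log k)^2/\sqrt{\log k})}\,n^{O(1)}.$$

For $\alpha\ge2$ this replaces single-exponential time by subexponential time. For $\alpha=1$ it improves the power of $\log k$ in [13] from $1/38$ to $1/2$, without randomness. It also covers Simultaneous Feedback Edge Set [2]: subdivide every edge and make only the new vertices deletable.

**Theorem 2 (sparsification).** Fix α. Given an instance and an integer $1\le t\le k$, put $\rho=2k/t$. In deterministic time $\rho^{O(t)}n^{O(1)}$ one can compute $\rho^{O(t)}$ instances, each with budget $k$ and with $\rho^{O(1)}k$ vertices and edges. The input has a solution if and only if one of them does.

**Theorem 3.** For all $\alpha\ge2$, α-SimFVS can be solved in randomized time $c_\alpha^k\,n^{O(1)}$ and polynomial space, where $c_2=7$ and $c_\alpha=2^\alpha+O(\alpha)$. The algorithm has no false positives, and α may be part of the input.

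### The imported contraction theorem

A *Boolean tensor network* is a multigraph whose edges, called wires, carry bits. Each node has a function of the bits on its wires. The *contraction* is the sum, over all bit assignments, of the product of the node functions. We use the following special case of [14, Theorem D.1], in the formulation of [16, Hypothesis 1].

**Theorem T.** Consider a bipartite Boolean tensor network with $O(s)$ wires, $s^{O(1)}$ nodes, and maximum degree at most $\lceil s^{9/10}\rceil$. Suppose its functions take values in $\mathbb Z/2^\kappa\mathbb Z$ with $\kappa=O(s)$, and can be described and evaluated in time $s^{O(1)}$. Then its contraction can be computed deterministically in time $2^{O(s/\sqrt{\log s})}$.

This result is from a recent preprint, and I do not reprove it. Theorem 1 depends on it; Theorems 2 and 3 do not. Some input of this kind is needed, since the conclusion of Theorem 1 itself contradicts ETH.

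### Outline

Section 3 reduces the cycle rank of each colour while preserving *every* solution. Preserving all of them matters, because an exchange that is harmless in one colour can fail in another. Linear algebra then reduces the number of deletable vertices.

The resulting instances have size $k\operatorname{polylog}k$, which is still too large for a direct use of Theorem T. Section 4 encodes them with $O(k(\log\log k)^2)$ wires. Section 5 proves Theorem 3.

## 2. Preliminaries

Logarithms are binary. In Sections 3 and 4, hidden constants may depend on α. For integers $x\ge0$ and $y\ge1$ we use
$$\binom{x}{\le y}:=\sum_{j\le y}\binom xj\le\bigl(e(1+x/y)\bigr)^y. \tag{1}$$

Loops and pairs of parallel edges are cycles, and a loop contributes 2 to the degree. We abbreviate feedback vertex set to FVS. An FVS of at most twice the minimum size can be found in polynomial time [4].

The *cycle space* of a graph is the $\mathbb F_2$-space of edge sets in which all degrees are even. Its dimension is the *cycle rank* $r=|E|-|V|+\#\text{components}$. To *prune* a graph, repeatedly delete the edge at a vertex of degree one. This preserves all cycles. In a pruned graph, summing over the non-isolated vertices gives
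$$\sum_v\max(\deg v-2,0)\le 2r. \tag{2}$$

Let $\mathcal Z$ be the direct sum of the cycle spaces of $G_1,\dots,G_\alpha$. Each edge defines a coordinate functional in the dual space $\mathcal Z^*$. Functionals span $\mathcal Z^*$ exactly when their common kernel is zero. Hence:

> **Span criterion.** All $G_i-S$ are forests if and only if the functionals of the edges incident with $S$ span $\mathcal Z^*$.

Let $W$ be an FVS of a graph $H$. A *$W$-link* is one of the following:

- a path with two distinct ends in $W$ and no inner vertex in $W$;
- a cycle with exactly one vertex in $W$, which counts as both ends.

The *end edges* of a link are its edges incident with $W$. Since $H-W$ is a forest, a link is determined by its end edges, so all links can be listed in polynomial time. Every cycle is an edge-disjoint union of links.

**Lemma 4.** Let $S$ be an FVS of $H$ with $|S|\le k$, and let $W\subseteq V(H)$. A family of disjoint connected vertex sets of $H-W$, each with at least two edges to $W\setminus S$, has at most $k+|W|$ members.

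*Proof.* At most $k$ members meet $S$. Contract each of the other $a$ members in the forest $H-S$. The contracted vertices and $W\setminus S$ induce a forest with at most $a+|W|$ vertices and at least $2a$ edges. Thus $a\le|W|$. ∎

## 3. Sparsification

### 3.1 Containers

The next lemma is a variant of [12, Lemma 3.1].

**Lemma 5.** Let $\mathcal M$ be an explicitly given family of $M\ge1$ sets, each of size at most $t$, and put $K=\lceil M^{1/t}\rceil$. In polynomial time one can compute at most $M$ *containers*, each of size at most $Kt$, with the following property. If all subsets of a set $Y$ of size at most $t$ belong to $\mathcal M$, then some container contains $Y$.

*Proof.* Let $N(T)$ count the members of $\mathcal M$ containing $T$. For each $T\in\mathcal M$ output
$$C(T)=\{x:N(T\cup\{x\})\ge N(T)/K\}.$$
Then $T\subseteq C(T)$. Since $\sum_xN(T\cup\{x\})\le tN(T)$, we have $|C(T)|\le Kt$.

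Suppose no container contains $Y$. Start with $T=\emptyset$ and, $t$ times, add an element of $Y\setminus C(T)$ to $T$. The set $T$ stays in $\mathcal M$, and each step divides $N(T)$ by more than $K$. At the end $1\le N(T)<M/K^t\le1$, a contradiction. ∎

**Lemma 6.** Suppose we are given a list of triples $(u,v,\lambda)$, where $u,v\in W$ may be equal and λ is a label. For $I\subseteq W$, let $\operatorname{lab}(I)$ be the set of labels of triples with $u,v\in I$. Suppose $|W|$ and $b$ are at most $\rho^{O(1)}k$.

Then one can compute $\rho^{O(t)}$ containers of size $\rho^{O(1)}k$ such that every set $\operatorname{lab}(I)$ of size at most $b$ lies in one of them. The time is $\rho^{O(t)}$ times a polynomial in the input size.

*Proof.* For each $I'\subseteq W$ with $|I'|\le2t$ and $|\operatorname{lab}(I')|\le b$, put all subsets of $\operatorname{lab}(I')$ of size at most $t$ into $\mathcal M$. By (1),
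$$|\mathcal M|\le\binom{|W|}{\le2t}\binom b{\le t}=\rho^{O(t)}.$$
Suppose $|\operatorname{lab}(I)|\le b$. Any set of at most $t$ of these labels lies in $\operatorname{lab}(I')$ for some $I'\subseteq I$ with $|I'|\le2t$. Since $\operatorname{lab}(I')\subseteq\operatorname{lab}(I)$, that set belongs to $\mathcal M$. Apply Lemma 5. ∎

### 3.2 Reducing the cycle rank

**Lemma 7.** Given a graph $H$ on $V$, one can compute in time $\rho^{O(t)}n^{O(1)}$ a list of $\rho^{O(t)}$ graphs on $V$, each of cycle rank $\rho^{O(1)}k$, such that:

- (a) every FVS of a listed graph is an FVS of $H$;
- (b) every FVS of $H$ of size at most $k$ is an FVS of some listed graph.

*Proof.* Compute a 2-approximate FVS $W_0$. If $|W_0|>2k$, output the empty list. Otherwise root each tree of $F=H-W_0$.

We branch three times, each time into $\rho^{O(t)}$ cases. To prove (b), we fix an FVS $S$ with $|S|\le k$ and follow a branch that suits it.

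**Step 1: branching points of the forest.** For each pair of distinct edges $ux,vy$ with $u,v\in W_0$ and $x,y$ in the same tree of $F$, form the triple $(u,v,\operatorname{lca}(x,y))$. Here lca denotes the lowest common ancestor. Put $B=\operatorname{lab}(W_0\setminus S)$. We claim that $|B|\le6k$.

Start with the set $A$ of edges between $W_0\setminus S$ and $F$. While pairs from $A$ produce some label, choose a deepest such label $z$. Record the path in $F$ between the $F$-ends of a pair producing $z$. Then remove from $A$ all edges ending in the subtree of $z$.

Each round loses at most two labels. Indeed, a pair involving a removed edge has label $z$ or $\operatorname{lca}(z,y)$, where $y$ is the $F$-end of a remaining edge. If $\operatorname{lca}(z,y')$ lies strictly below $\operatorname{lca}(z,y)$, then $\operatorname{lca}(z,y)=\operatorname{lca}(y',y)$. So all labels of the second kind survive, except possibly the lowest.

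Thus at least $|B|/2$ paths are recorded. They are disjoint: each lies in the subtree of its $z$, while later paths have both ends outside that subtree and so avoid it. Lemma 4 gives $|B|/2\le k+|W_0|\le3k$, proving the claim.

Apply Lemma 6 with $b=6k$ and branch over its containers $X\subseteq V(F)$. Put $W=W_0\cup X$. For $S$, follow a branch with $B\subseteq X$.

**Step 2: edges at $W$.** For each $W$-link with ends $u,v$, and each of its end edges $e$, form the triple $(u,v,e)$. For these new triples we claim that
$$|\operatorname{lab}(W\setminus S)|\le2k+4|W|.$$

Call a component of $H-W$ *active* if it has at least two edges to $W\setminus S$. By Lemma 4, the number $a$ of active components is at most $k+|W|$. Every label in question is of one of three kinds.

- It is an edge of the forest $H[W\setminus S]$. There are at most $|W|$ of these.
- It joins an active component to $X$. Contracting the active components in the forest $F$ shows that there are at most $a+|X|$ of these.
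- It joins an active component $Q$ to $W_0\setminus S$. Each $Q$ has at most one such edge, since two would produce a vertex of $B\subseteq X$ inside $Q$. So there are at most $a$ of these.

Summing proves the claim. Apply Lemma 6 with $b=2k+4|W|$ and branch over its containers $L$. For $S$, follow a branch with $\operatorname{lab}(W\setminus S)\subseteq L$.

Obtain $H_L$ from $H$ by deleting every edge that is incident with $W$ and not in $L$. Removing $L$ from $H_L$ leaves a forest, so $H_L$ has cycle rank at most $|L|$.

Define a graph Γ on $W$, with loops allowed, by joining $u$ and $v$ whenever some link with ends $u,v$ has an end edge outside $L$. In the branch we follow, $S$ is a vertex cover of Γ. In every branch, a cycle of $H$ that is not in $H_L$ contains such a link. Hence any set that covers Γ and is an FVS of $H_L$ is an FVS of $H$.

**Step 3: sparsifying Γ.** Put $d=\lfloor|W|/t\rfloor+1$ and start with $Y=\emptyset$. While $\Gamma-Y$ has a vertex with at least $d$ neighbours other than itself, branch: add to $Y$ either that vertex or all those neighbours. Every vertex cover of Γ contains the set $Y$ of some leaf.

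A root-to-leaf path has at most $|W|$ steps, of which at most $t$ are of the second kind. So there are at most $\binom{|W|}{\le t}=\rho^{O(t)}$ leaves.

At each leaf, output $H_L$ with these additional edges:

- a loop at each vertex that is in $Y$ or has a loop in Γ;
- two parallel copies of each non-loop edge of $\Gamma-Y$.

The cycle rank is at most $|L|+|W|(d+1)=\rho^{O(1)}k$. Every FVS of the output covers Γ and is an FVS of $H_L$, which proves (a). At a leaf with $Y\subseteq S$ in the branch we follow, $S$ meets every added edge and is an FVS of $H_L$. This proves (b). ∎

### 3.3 Proof of Theorem 2

Apply Lemma 7 to each colour and take all combinations of the outputs. This gives $\rho^{O(t)}$ instances. The input has a solution exactly when one of them does.

Fix one of these instances and prune each colour. We have $r:=\dim\mathcal Z=\rho^{O(1)}k$. Let $U$ be the set of vertices of degree at least three in some colour. By (2), $|U|\le2r$.

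It remains to restrict the deletable vertices outside $U$. We combine the canonical-solution method of [12] with the exterior-algebra view of representative sets (see [10]).

Identify $\mathcal Z^*$ with the linear forms in
$$\mathcal A=\mathbb F_2[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2).$$
Every linear form has square zero. Let τ extract the coefficient of $x_1\cdots x_r$. On a product of $r$ linear forms, τ is their determinant. So a product of linear forms has $\tau=1$ exactly when the forms are a basis.

If $v\notin U$ has degree two in colour $i$, its edges of that colour all define the same functional $z_{v,i}$. An *item* is a pair $(v,J)$, where $v\in D\setminus U$ and $J$ is a nonempty set of colours in which $v$ has degree two. For a set $T$ of items, put
$$\omega(T)=\prod_{(v,J)\in T}\ \prod_{i\in J}z_{v,i}.$$

Number the items $0,\dots,q-1$, and give item $j$ weight $2^q+2^j$. Distinct sets have distinct total weights, and smaller sets are lighter. Call $T$ *standard* if $\omega(T)$ is not in the span of the $\omega(T')$ with $T'$ lighter than $T$. We need three properties.

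*Subsets of standard sets are standard.* Suppose $T'\subseteq T$ and $\omega(T')=\sum_j\omega(T_j)$, with every $T_j$ lighter than $T'$. Multiply by $\omega(T\setminus T')$. A term vanishes if $T_j$ meets $T\setminus T'$, because it then contains a square. Otherwise it becomes $\omega(T_j\cup(T\setminus T'))$, and this set is lighter than $T$. So $T$ is not standard.

*There are $\rho^{O(t)}$ standard sets of size at most $t$, and they can be listed in time $\rho^{O(t)}n^{O(1)}$.* Their products are linearly independent and have degree at most $\alpha t$. So there are at most $\binom r{\le\alpha t}=\rho^{O(t)}$ of them. To list those of size $j+1$, scan the one-item extensions of those of size $j$ in order of weight. Keep a set if its product is independent of all products kept so far. This is correct because the products of all lighter sets are spanned by those of the lighter standard sets.

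*If a solution exists, then one consists of vertices of $U$ and the vertices of a standard set.* Let $S$ be a solution. By the span criterion, we can choose a basis of $\mathcal Z^*$ among the functionals of edges incident with $S$. Assign each basis element to a vertex of $S$ that supplies it. Let η be the product of those assigned to $S\cap U$. The others form a set $T_0$ of at most $|S\setminus U|$ items, with $\tau(\eta\,\omega(T_0))=1$.

Let $T$ be the lightest set with $\tau(\eta\,\omega(T))=1$. By linearity $T$ is standard, and $|T|\le|T_0|$. By the span criterion, $S\cap U$ together with the vertices occurring in $T$ is a solution.

Now apply Lemma 5 to the standard sets of size at most $t$. We get $\rho^{O(t)}$ containers of $\rho^{O(1)}k$ items, and every standard set lies in one. For each container, replace $D$ by the set $D'$ consisting of $D\cap U$ and the vertices occurring in the container. This creates no new solutions, and some container retains a solution if one exists.

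Finally, remove the vertices $v\notin U\cup D'$ one at a time. If $v$ has a loop, discard the instance, since $v$ is undeletable. Otherwise, in each colour where $v$ has degree two, replace its two edges by one edge joining their other ends. Then delete $v$. This preserves solutions, cycle ranks and all other degrees.

The result has $|U\cup D'|=\rho^{O(1)}k$ vertices and at most $\alpha|U\cup D'|+r$ edges. ∎

## 4. Proof of Theorem 1

Write *polylog* for $(\log k)^{O(1)}$, and $\tilde O(x)$ for $x\cdot\text{polylog}$. We may assume that $k$ exceeds any given constant, since otherwise Theorem 2 produces instances of bounded size.

Apply Theorem 2 with $t=\lceil k/\log k\rceil$. It gives $2^{O(k\log\log k/\log k)}$ instances with $\tilde O(k)$ vertices and edges. It suffices to solve each in time
$$\mathsf T(k)=2^{O(k(\log\log k)^2/\sqrt{\log k})}.$$

### 4.1 Evaluating sparse sums

A *sparse sum* is specified by the following data.

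- A set Ω of $\tilde O(k)$ elements, partitioned into $O(1)$ classes. Each class has a quota, which is $O(k\log\log k)$.
- A list of $\tilde O(k)$ *factors*. A factor $f$ has a scope $\Omega_f\subseteq\Omega$ of polylog size. It is an integer function on the subsets of $\Omega_f$, computable in time $k^{O(1)}$. Every element lies in at least one and at most $O(1)$ scopes.
- A subset $A\subseteq\Omega$ with two linear orders $<_1$ and $<_2$.

Call a pair in $A$ *discordant* if the two orders disagree on it. Let $\operatorname{sgn}(X)$ be $-1$ raised to the number of discordant pairs in $X\cap A$. The value of the sum is
$$\sum_X\operatorname{sgn}(X)\prod_f f(X\cap\Omega_f),$$
where $X$ ranges over the subsets of Ω that exceed no quota.

**Lemma 8.** For $\kappa=O(k\log\log k)$, a sparse sum can be evaluated modulo $2^\kappa$ in time $\mathsf T(k)$.

The subset encoding in the proof follows [12, 14, 16], and the splitting of the sign follows [16].

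*Proof.* Put $J=\lceil k^{1/4}\rceil$, and form three families of sets.

- Extend $<_1$ to Ω, and cut Ω into consecutive intervals $L_1,\dots,L_J$ of nearly equal size.
- Cut $A$ into consecutive $<_2$-intervals $R_1,\dots,R_J$ of nearly equal size.
- Split the factors into $J$ nearly equal groups. Let $R_{J+1},\dots,R_{2J}$ be the unions of the scopes in these groups.

All these sets have size $\tilde O(k^{3/4})$. Each element lies in at least one and at most $O(1)$ sets $R_q$.

The *profile* of $X$ consists of the numbers $n_{pq}=|X\cap L_p\cap R_q|$ and the number of elements of each class in each $X\cap L_p$. If $X$ respects the quotas, then $\sum n_{pq}\le b$ for a fixed $b=\Theta(k\log\log k)$. Enumerate all profiles that respect the quotas and satisfy $\sum n_{pq}\le b$ and $n_{pq}\le|L_p\cap R_q|$. There are $2^{O(\sqrt k\log k)}$ of them.

For each profile, build a network with left nodes $p\le J$ and right nodes $q\le2J$. Join $p$ to $q$ by $\lceil\log\binom{|L_p\cap R_q|}{n_{pq}}\rceil$ wires. These encode an $n_{pq}$-subset of $L_p\cap R_q$ by its lexicographic rank. A node receiving an invalid code returns zero. Otherwise:

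- Left node $p$ forms the union $X_p$ of its decoded subsets. It checks that the $q$-th subset equals $X_p\cap R_q$ for every $q$, and that $X_p$ has the prescribed class sizes. It returns $\operatorname{sgn}(X_p)$ if so, and zero otherwise.
- A right node $q>J$ evaluates the product of its factors on the union of its decoded subsets.
- A right node $q\le J$ counts the discordant pairs in the union of its decoded subsets whose two elements lie in different sets $L_p$. It returns $-1$ raised to this count.

Assignments passing all checks correspond bijectively to sets $X$ with the given profile. The discordant pairs not yet counted lie in different intervals for both orders. Their number is
$$\sum_{p<p',\ q'<q\le J}n_{pq}\,n_{p'q'},$$
which depends only on the profile. So, up to a known sign, the contraction is this profile's contribution to the sum.

Since $\prod_j\binom{a_j}{b_j}\le\binom{\sum a_j}{\sum b_j}$, inequality (1) bounds the number of wires by
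$$2J^2+\log\binom{\tilde O(k)}{\le b}=O(k(\log\log k)^2).$$
There are at most $|L_p\cap R_q|$ wires between $p$ and $q$, so all degrees are $\tilde O(k^{3/4})$. Apply Theorem T with $s=\Theta(k(\log\log k)^2)$. ∎

### 4.2 A short certificate of acyclicity

We first normalize the instance in two ways.

**Degrees.** Choose a polylog threshold $\Delta\ge3$ such that at most $k/\log k$ vertices have total degree above Δ. Branch over which of the deletable ones belong to the solution. Delete those, leaving a budget $k'\le k$, and discard the branch if $k'<0$.

Replace each other high-degree vertex $v$, separately in each colour $i$, by a colour-$i$ path of $\deg_{G_i}(v)$ new undeletable vertices. Attach one former edge-end of $v$ to each of them. Contracting the path restores $v$ in that colour, so the solutions avoiding $v$ are unchanged. The size remains $\tilde O(k)$, and all degrees are at most Δ.

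**Components.** Compute a 2-approximate FVS in each colour, and discard the branch if one has more than $2k$ vertices. Root the remaining forest of each colour. Repeatedly mark a lowest vertex whose current subtree has more than $|V|/k$ vertices, and set that subtree aside. This marks at most $k$ vertices per colour.

Let $W$ be the union of the approximate FVSs and the marked vertices. Then $|W|\le3\alpha k$, and each component of each $G_i-W$ is a tree of polylog size.

A *piece* of colour $i$ is either a component of $G_i-W$ together with its colour-$i$ edges to $W$, or a single edge of $G_i[W]$. From now on, a *link* is a $W$-link of some $G_i$. Pieces are edge-disjoint, and every link lies in exactly one piece. Each piece contains polylog many links, and each vertex of $W$ is an end of polylog many links. In total there are $\tilde O(k)$ links.

**Lemma 9.** All $G_i-S$ are forests if and only if there is a set Λ of links such that:

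- (i) in each colour, the links of Λ, viewed as edges joining their ends, form a forest on $W$;
- (ii) every link avoiding $S$ is, as an edge set, a sum modulo 2 of links of Λ from its own piece.

*Proof.* Suppose all $G_i-S$ are forests. In each piece choose a maximal linearly independent set of links avoiding $S$, and let Λ be the union of these sets. Then (ii) holds. Since pieces are edge-disjoint, Λ is independent. If some of its colour-$i$ links formed a cycle on $W$, their sum would be a nonempty edge set of $G_i-S$ with all degrees even. This is impossible, so (i) holds.

Conversely, a cycle of $G_i-S$ is a sum of links avoiding $S$. By (ii), it is the sum of a nonempty set of colour-$i$ links of Λ. Viewed as edges on $W$, these links give every vertex even degree. This contradicts (i). ∎

### 4.3 A signed count of certificates

We enforce (i) with squared determinants, as in [6].

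An *arc* is a triple $(P,u,v)$, where $P$ is a link with distinct ends and each of $u,v$ is an end of $P$. We allow $u=v$. If $P$ has colour $i$, the arc has tail $(i,u)$ and head $(i,v)$. Let $A$ be the set of arcs. Fix an order on $[\alpha]\times W$. Let $<_1$ order the arcs by tail and $<_2$ by head, breaking ties arbitrarily.

Let $\mathcal X$ be the family of sets $X\subseteq D\cup A$ with at most $k'$ vertices and at most $\alpha|W|$ arcs. By (1), $|\mathcal X|\le2^h$ for an integer $h=O(k\log\log k)$. Put $S(X)=X\cap D$, and let $\Lambda(X)$ be the set of links occurring in the arcs of $X$.

Call $X$ *proper* if its arcs have distinct links, distinct tails and distinct heads, and the set of tails equals the set of heads. The arcs then define a permutation, whose sign is $\operatorname{sgn}(X)$. For proper $X$ put
$$w(X)=\operatorname{sgn}(X)\,(-1)^{|\{(P,u,v)\in X\,:\,u\ne v\}|},$$
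and put $w(X)=0$ otherwise.

For every link $P$, including those with equal ends, let $y_P(X)=1$ if $P$ violates (ii) for $S(X)$ and $\Lambda(X)$. Otherwise let $y_P(X)=0$. Write $y(X)$ for the vector of these values, and define
$$Z=\sum_{X\in\mathcal X:\ y(X)=0}w(X).$$

**Lemma 10.** $Z$ is a nonnegative integer. It is positive exactly when the instance has a solution.

*Proof.* Fix $S\subseteq D$ with $|S|\le k'$, and a set Λ of links with distinct ends. Let $M$ be the signed incidence matrix with rows $[\alpha]\times W$ and columns Λ. The column of a colour-$i$ link with ends $u,v$ has entries $1$ and $-1$ in rows $(i,u)$ and $(i,v)$, and zeros elsewhere. The columns are independent over $\mathbb Q$ exactly when (i) holds.

For a set $R$ of $|\Lambda|$ rows,
$$\det(M_R)^2=\sum_{\varphi,\psi}\operatorname{sgn}(\psi\varphi^{-1})\prod_{P\in\Lambda}M_{\varphi(P),P}\,M_{\psi(P),P},$$
where φ and ψ range over the bijections $\Lambda\to R$.

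A nonzero term chooses, for each $P$, an arc with tail $\varphi(P)$ and head $\psi(P)$. As $R$ varies, these terms correspond bijectively to the proper sets $X$ with $S(X)=S$ and $\Lambda(X)=\Lambda$, and each term equals $w(X)$. The total weight of these sets is therefore $\sum_R\det(M_R)^2$. This is nonnegative, and it is positive exactly when (i) holds.

The condition $y(X)=0$ is (ii), which depends only on $S$ and Λ. Lemma 9 completes the proof. ∎

To express $w$ and $y$ locally, we introduce *sites*, each with a scope and a factor.

- Each $u\in W$ is a site. Its scope contains $u$, if deletable, and the arcs with tail or head in $[\alpha]\times\{u\}$. Its factor is 1 if, for every $i$, the numbers of selected arcs with tail $(i,u)$ and with head $(i,u)$ are equal and at most one. Otherwise it is 0.
- Each piece is a site. Its scope contains its deletable vertices outside $W$ and the arcs of its links. Its factor is 0 if two selected arcs share a link. Otherwise it is $-1$ raised to the number of its selected arcs $(P,u,v)$ with $u\ne v$.

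The scopes have polylog size, and each element lies in between 1 and $\max(\alpha,3)$ of them. The weight $w(X)$ is $\operatorname{sgn}(X)$ times the product of the site factors.

Moreover, each $y_P$ is a product of at most three 0/1-valued *tests*, each depending on the scope of one site. The test at an end of $P$ says that this end is not in $S(X)$. The test at the piece of $P$ says that no inner vertex of $P$ is in $S(X)$, and that $P$ is not spanned by the selected links of the piece. Each site has polylog many tests.

We cannot simply add the factors $1-y_P$, because a vertex of $W$ would then lie in too many scopes. Instead we approximate the condition $y=0$ by a polynomial that has low degree modulo a power of two.

### 4.4 An explicit filter

Truncated parity filters appear in [14, 16]. Ours uses the small-bias construction of [3], in the spirit of Chan and Williams [7]. This makes it explicit and independent of the objects being filtered.

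**Lemma 11.** Let $m=\tilde O(k)$ be a perfect square with $m\ge k$, and let $h=O(k\log\log k)$. In time $k^{O(1)}$ one can construct an integer $\ell=O(\log\log k)$, sets $B_1,\dots,B_k\subseteq[m]$, and descriptions of multilinear integer polynomials $g_j$ in the variables $(y_p)_{p\in B_j}$, with the following properties.

- (a) Each $B_j$ has polylog size, and each $p$ lies in polylog many $B_j$.
- (b) Each coefficient of $g_j$ is computable in time $k^{O(1)}$. Coefficients of degree-$d$ monomials are divisible by $2^d$.
- (c) Put
$$g_0(y)=\sum_{T\subseteq[m],\ |T|\le k}(-1)^{|T|}\prod_{p\in T}y_p,\qquad \Phi=g_0g_1\cdots g_k.$$
Then $\Phi(0)=4^{\ell k}$, and $|\Phi(y)|\le2^{-h-2}\Phi(0)$ for all nonzero $y\in\{0,1\}^m$.

*Proof.* Take the explicit Margulis–Gabber–Galil expander on $[m]$ (see [11, Section 8]). It has degree at most 8. For an absolute constant $\gamma>0$, every set $Y$ with $|Y|\le m/2$ has at least $\gamma|Y|$ neighbours outside $Y$.

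Partition $[m]$ into $k$ parts of size at most $2m/k$. Let $B_j$ consist of the vertices within distance
$$R=\lceil\log_{1+\gamma}(m/k)\rceil=O(\log\log k)$$
of part $j$. A ball of radius $R$ has at most $9^R$ vertices, which gives (a).

If $|Y|>k$, then by expansion more than $m/2$ vertices lie within distance $R$ of $Y$. These vertices meet at least $k/4$ parts. Hence $Y$ meets at least $k/4$ of the sets $B_j$.

Let $\beta=\max_j|B_j|$. Choose the least ℓ such that
$$\binom m{\le k}\,(\beta/2^\ell)^{k/4}\le2^{-h-2}.$$
Then $2^\ell>\beta$, and $\ell=O(\log\log k)$ by (1). For a given $j$, number the elements $p\in B_j$ by distinct integers $\nu(p)\in\{0,\dots,\beta-1\}$, and define
$$g_j(y)=\sum_{x\in\mathbb F_{2^\ell}}\ \sum_\lambda\ \prod_{p\in B_j}\bigl(1-2\lambda(x^{\nu(p)})\,y_p\bigr).$$
Here λ ranges over the $\mathbb F_2$-linear maps $\mathbb F_{2^\ell}\to\mathbb F_2$, whose values are read as the integers 0 and 1. There are only $4^\ell$ summands, a polylog number, so (b) follows.

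For Boolean $y$, the product equals $(-1)^{\lambda(\sum_py_px^{\nu(p)})}$. Summing over λ shows that $g_j(y)$ is $2^\ell$ times the number of roots in $\mathbb F_{2^\ell}$ of $\sum_{p\in B_j}y_px^{\nu(p)}$. Thus $g_j(y)=4^\ell$ if $y$ vanishes on $B_j$, and $0\le g_j(y)\le\beta2^\ell$ otherwise. In particular $\Phi(0)=4^{\ell k}$.

If $y$ has between 1 and $k$ ones, then $g_0(y)=0$ by the binomial theorem. If it has more than $k$ ones, then at least $k/4$ of the values $g_1(y),\dots,g_k(y)$ are at most $\beta2^\ell$, while $|g_0(y)|\le\binom m{\le k}$. The choice of ℓ now gives (c). ∎

### 4.5 Completing the algorithm

Pad the vector $y(X)$ with identically zero coordinates so that Lemma 11 applies. Put
$$Z'=\sum_{X\in\mathcal X}w(X)\,\Phi(y(X)).$$
Since $|w(X)|\le1$ and $|\mathcal X|\le2^h$, we have $|Z'-\Phi(0)Z|\le\Phi(0)/4$. By Lemma 10, the instance has a solution if and only if $Z'>\Phi(0)/2$.

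Also $|Z'|\le2^h4^{\ell k}$. So $Z'$ is determined by its residue modulo $2^\kappa$, where
$$\kappa=h+2\ell k+2=O(k\log\log k).$$

It remains to express this residue as a sparse sum. Expand Φ by choosing one monomial from each of $g_0,\dots,g_k$. Monomials containing a padding coordinate vanish and are omitted. Represent the choices by new elements $(j,P)$, meaning that $y_P$ occurs in the monomial chosen from $g_j$. Here $P$ is any link if $j=0$, and $P\in B_j$ if $j\ge1$.

The ground set has four classes.

| Class | Quota |
|---|---|
| Deletable vertices | $k'$ |
| Arcs | $\alpha\lvert W\rvert$ |
| Elements $(0,P)$ | $k$ |
| Elements $(j,P)$ with $j\ge1$ | $\kappa$ |

The first two quotas define $\mathcal X$, and the third is the degree cutoff in $g_0$. By Lemma 11(b), the fourth omits only terms divisible by $2^\kappa$.

Keep the two orders on $A$, and use the following factors.

1. Each element $(0,P)$ has a unary factor, equal to $-1$ if the element is selected and 1 otherwise.
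2. Each $j\ge1$ has a factor whose scope consists of the elements $(j,P)$. It returns the coefficient of the selected monomial in $g_j$.
3. At each site, enlarge the scope by all elements $(j,P)$ such that $y_P$ has a test at that site. Multiply the site's factor by that test for every selected such element.

Fix $X$ and the chosen monomials. The factors of the first two kinds give the product of the monomials' coefficients. The factors of the third kind, together with $\operatorname{sgn}(X)$, give $w(X)$ times the values of the monomials at $y(X)$. Hence the sum is congruent to $Z'$ modulo $2^\kappa$.

By Lemma 11(a), there are $\tilde O(k)$ elements and factors, and all scopes have polylog size. Each new element lies in at most four scopes, and the old elements enter no new scopes. So this is a sparse sum, and Lemma 8 evaluates it in time $\mathsf T(k)$.

Sparsification and degree branching contribute a factor $2^{O(k\log\log k/\log k)}n^{O(1)}$. All steps are deterministic. This proves Theorem 1. ∎

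## 5. Proof of Theorem 3

We combine degree sampling, in the style of Becker, Bar-Yehuda and Geiger [5], with a result of Eiben, Koana and Wahlström [9].

> **Rank Set Cover [9].** Given a rank-$r$ matroid represented over a field of characteristic two, a family of subsets of its ground set, and an integer $k$, one can decide whether some union of at most $k$ of the sets is spanning. The algorithm is randomized, has no false positives, and uses time $2^rn^{O(1)}$ and polynomial space.

By the span criterion, this solves α-SimFVS in time $2^rn^{O(1)}$, where $r$ is the sum of the cycle ranks. We amplify its success probability to $9/10$.

Fix $\delta>0$ and put $c=\max\{2+2/\delta,\ 2^{(1+\delta)\alpha}\}$. A *trial* repeats the following steps.

1. Prune every colour. If the current values satisfy $r\le(1+\delta)\alpha k$, stop.
2. Put $x(v)=\sum_i\max(\deg_{G_i}(v)-2,0)$. Fail if $k=0$ or all $x(v)$ are zero.
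3. Sample $v$ with probability proportional to $x(v)$. Fail if $v\notin D$. Otherwise delete $v$ and decrease $k$ by one.

Suppose the current instance has a solution $S$ and the trial does not stop in step 1. Deleting a vertex of positive degree $d$ from a graph lowers its cycle rank by at most $d-1$. Thus $r\le\sum_{v\in S}x(v)+\alpha k$. In particular, step 2 does not fail. By (2), $\sum_vx(v)\le2r$. So the sampled vertex lies in $S$ with probability at least
$$\frac{r-\alpha k}{2r}\ge\frac{\delta}{2(1+\delta)}\ge\frac1c.$$

For a yes-instance, let $p_j$ be the probability that a trial stops at a yes-instance after exactly $j$ deletions. We claim that $\sum_jp_jc^j\ge1$. The sum equals 1 if the trial stops at once. Otherwise the first deletion leads to a yes-instance with probability at least $1/c$ and contributes a factor $c$, so the claim follows by induction on $k$. Hence $p_j\ge c^{-j}/(k+1)$ for some $j\le k$.

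For each $j=0,\dots,k$, run $\lceil3(k+1)c^j\rceil$ trials. Call the Rank Set Cover algorithm on those that stop after exactly $j$ deletions, and accept if any call accepts. Each such call costs
$$2^{(1+\delta)\alpha(k-j)}n^{O(1)}\le c^{k-j}n^{O(1)}.$$
The total time is $c^kn^{O(1)}$, and the space is polynomial. There are no false positives, and a yes-instance is accepted with probability at least $0.9(1-e^{-3})>2/3$.

For $\alpha=2$, take $\delta=2/5$. Then $c=\max\{7,2^{2.8}\}=7$. For larger α, take $\delta=1/(2^{\alpha-1}-1)$. Then $2+2/\delta=2^\alpha$, and
$$c=2^\alpha\cdot2^{\alpha/(2^{\alpha-1}-1)}=2^\alpha+O(\alpha).\qquad∎$$

## References

1. A. Agrawal, D. Lokshtanov, A. E. Mouawad, S. Saurabh. Simultaneous Feedback Vertex Set: A Parameterized Perspective. STACS 2016; arXiv:1510.01557.
2. A. Agrawal, F. Panolan, S. Saurabh, M. Zehavi. Simultaneous Feedback Edge Set: A Parameterized Perspective. arXiv:1611.07701.
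3. N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost k-wise independent random variables. *Random Structures & Algorithms* 3, 1992.
4. V. Bafna, P. Berman, T. Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. *SIAM J. Discrete Math.* 12, 1999.
5. A. Becker, R. Bar-Yehuda, D. Geiger. Randomized algorithms for the loop cutset problem. *JAIR* 12, 2000.
6. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation* 243, 2015.
7. T. M. Chan, R. Williams. Deterministic APSP, orthogonal vectors, and more: quickly derandomizing Razborov–Smolensky. SODA 2016.
8. Claude (Anthropic). A $2^{o(n)}$ Time Algorithm for 3-SAT. Preprint, 26 October 2026.
9. E. Eiben, T. Koana, M. Wahlström. Determinantal Sieving. *TheoretiCS*, 2025; arXiv:2304.02091.
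10. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *J. ACM* 63, 2016.
11. S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. AMS* 43, 2006.
12. T. Koana, S. Kumabe, J. Nederlof. Subexponential-Time Algorithms for k-Set Cover and Hamiltonicity via Containers. arXiv:2612.05927.
13. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of Subexponential Parameterized Algorithms. arXiv:2612.03668.
14. OpenAI. The Exponential Time Hypothesis is False. Preprint, 25 October 2026.
15. R. Saito, Y. Tamura. k-Product Lists for (Generalized) Feedback Vertex Sets: A Tool for Designing FPT Algorithms. arXiv:2611.15024.
16. M. Wu, M. Wang. Counting Feedback Vertex Sets of All Sizes in Subexponential Time, Conditionally. arXiv:2611.02548.
17. J. Ye. A Note on Finding Dual Feedback Vertex Set. arXiv:1510.00773.
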